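\documentclass[twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}

\title{Hyperbolic holes in planar point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the size of $\eps$-nets for the Lebesgue measure.
We prove that any $n$ points of the unit square miss a region of area at least a constant times
$\log n/(n\log\log n)$, bounded by two cubic curves and two vertical lines.
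Semialgebraic sets of bounded complexity therefore do not admit nets of linear size for this measure,
and the bound of Haussler and Welzl is optimal for them up to a doubly logarithmic factor.
For well separated points we remove this factor and replace the cubics by hyperbolas.
In the same way, every stationary hard-core point process has a hole of infinite area along a line.
An application to the fractional parts of $\alpha n^k+\beta$ is given.
\end{abstract}

\maketitle

\section{Introduction}

Meeting all the large members of a family of sets with few points is an old problem in geometry.
Given a probability measure and a family of measurable sets, an \emph{$\eps$-net} is a set of points which meets
every member of the family of measure at least $\eps$.
Haussler and Welzl~\cite{HW} showed that $O(\eps^{-1}\log\eps^{-1})$ random points suffice when the family has finite
Vapnik--Chervonenkis dimension. This applies in particular to semialgebraic sets of bounded complexity, that is, to sets
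defined by a bounded number of polynomial inequalities of bounded degree.
For abstract families the logarithm cannot be removed~\cite{KPW}.

For a long time it was thought that geometric families might always have nets of size $O(\eps^{-1})$.
Alon~\cite{Alon} disproved this for lines in the plane, and Pach and Tardos~\cite{PT} found geometric families which require the full logarithm.
In these examples the measure is carried by a finite set designed for the purpose.

The Lebesgue measure offers no such freedom, and much less is known about it.
Rectangles with sides parallel to the axes have nets of linear size (see~\cite{SimmonsSolomon}).
Whether the same holds for convex sets is the problem of Danzer and Rogers. It amounts to asking for a planar set of finite density
which meets every convex set of area one~\cite{SolomonWeiss}, and Conway asked whether such a set can be uniformly discrete.
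Finite unions of lattices~\cite{BW} and cut-and-project sets~\cite{SolomonWeiss} have been ruled out,
as have the sets with boundedly many points in each convex set of area one~\cite{SSW}. We refer to~\cite{Adiceam} for a survey.
But, to our knowledge, no superlinear lower bound valid for all nets was known for the Lebesgue measure and
\emph{any} semialgebraic family of bounded complexity.

Our purpose is to settle this semialgebraic form of the problem, in the negative.
The sets we use, which we call \emph{horns}, are neighbourhoods of an arc of a line or of a parabola whose width decreases like the inverse of the abscissa.
We obtain the following result: every $\eps$-net for the horns contained in the unit square has at least a constant times
$\eps^{-1}\log\eps^{-1}/\log\log\eps^{-1}$ points (Theorem~\ref{thm:general} and Corollary~\ref{cor:nets}).
Horns are not convex, and we do not solve the original problems of Danzer and Conway.

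The rest of the paper deals with separated sets, for which a different argument loses nothing.
In Section~\ref{sec:separated} we show that a separated point process whose law is invariant under vertical translations
almost surely misses a horn of infinite area along a line (Theorem~\ref{thm:separated}).
For translates of lattices, holes of this kind go back to Davenport~\cite{Davenport}.
This gives the full logarithm of the Haussler--Welzl bound for well separated nets (Corollary~\ref{cor:separated}).
In the last section, the same argument removes the logarithm from an estimate of Peres--Schlag type for $\|\alpha n^k\|$,
at the price of a free shift.

\subsection{Horns}

\begin{definition}
A \emph{horn} is a set of the form
\[
\bigl\{(x,y)\in\RR^2:\ s<x-x_0\le s',\quad (x-x_0)\,|y-P(x)|<t\bigr\},
\]
where $x_0\in\RR$, $0<s<s'$, $t>0$, and $P$ is a polynomial of degree at most $2$.
The horn is \emph{straight} if $P$ has degree at most $1$.
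\end{definition}

Horns form a semialgebraic family of bounded complexity, which is stable under homotheties.
The area of the above horn is $2t\log(s'/s)$, and each dyadic range of $x-x_0$ contributes the same amount.
Given $n$ points of the unit square, if $t$ is a small multiple of $1/n$, a random choice of $P$ and $x_0$ leaves
any prescribed range empty with good probability. The difficulty is to leave about $\log n$ consecutive ranges empty at once.

\subsection{Separated and vertically stationary point processes}

A \emph{point process} on a Borel subset of $\RR^2$ is a random locally finite subset of it.
A set is \emph{$\delta$-separated} if its points are at mutual distance at least $\delta$.

\begin{definition}
A point process on $I\times\RR$, where $I$ is an interval, is \emph{vertically stationary} if its law is invariant
under all the maps $(x,y)\mapsto(x,y+a)$, $a\in\RR$.
\end{definition}

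Any stationary point process on $\RR^2$ is an example. So is a vertically periodic set, shifted by an amount which is uniformly distributed over a period.
No ergodicity or independence will be assumed.

\subsection{Pairs of points and random lines}

We close this introduction with the ideas that we borrow.
In both proofs, the coefficients of $P$ are chosen digit by digit, the digits of a given rank being used to avoid
the points in a given range of abscissas. This is the scheme of Peres and Schlag~\cite{PS}.
The counting in Section~\ref{sec:end} is that of their local lemma and of the generalized Cantor sets of Badziahin and Velani~\cite{BV}.

To run the scheme, one has to know that the strip which is about to be examined does not contain too many points.
For this we use the fact that two coefficients of $P$ move the residuals $y-P(x)$ of two points of different abscissas independently.
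This is the source of the second-order properties of stationary line processes found by Davidson~\cite{Davidson}.
It also makes differences of normalized strips almost orthogonal, as in Roth's work on Heilbronn's problem~\cite{Roth} (see also~\cite{CPZ}).

Such estimates concern a typical curve, whereas the curves which have avoided the earlier points form a very small set.
Our contribution consists of two ways of keeping the estimates valid for these curves (Lemmas~\ref{lem:comparison} and~\ref{lem:propagation}).

\section{Holes in arbitrary point sets}
\label{sec:general}

In this section $C$ denotes an absolute constant whose value may change from line to line, and $B(p,r)$ is the closed disc of centre $p$ and radius $r$.

\begin{theo}
\label{thm:general}
There exists $\kappa>0$ such that, for all large $n$, every set of $n$ points of $[0,1]^2$ is disjoint from some horn
contained in $[0,1]^2$ and of area at least
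\[
\kappa\,\frac{\log n}{n\log\log n}.
\]
\end{theo}

We fix such a set $Y$, and we assume throughout that $n$ is large.

\subsection{A random parabola}

Set $L:=\log n$, $K:=\lceil L^7\rceil$ and $H:=\log K$. Let $m$ be the largest integer such that $K^{m+1}\le n^{1/100}$, and define
\[
s_k:=\frac{K^{k-m-1}}{10},\qquad w_k:=\frac1{ns_k}\qquad(k\ge0).
\]
We also set $w_*:=n^{-1/2}$, $r_*:=n^{-1/10}$ and $\tau:=\tau_0/H$, where $\tau_0>0$ is a small absolute constant, to be chosen last.

We consider the following independent random variables:
\begin{itemize}
\item $x_0$, uniform on $[0,1/2]$;
\item $(a_*,b_*)$, with a fixed Lipschitz density on $\RR^2$ supported in $[0.4,0.6]\times[-1,1]$;
\item $\beta_i$ and $\gamma_i$, $1\le i\le m+1$, each with density $\frac12e^{-|z|}$.
\end{itemize}
We write $\omega:=(x_0,a_*,b_*)$, $\zeta_i:=(\beta_i,\gamma_i)$ and $\zeta:=(\zeta_i)_i$. Let
\[
\pi_k(v):=\sum_{i=1}^k w_i\Bigl(\beta_i\frac v{s_i}+\gamma_i\frac{v^2}{s_i^2}\Bigr),\qquad \pi:=\pi_{m+1}.
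\]
For $p=(x_p,y_p)\in Y$, we set
\[
v_p:=x_p-x_0,\qquad \rho_p:=y_p-a_*-b_*v_p-\pi(v_p).
\]
For $2\le l\le m$, \emph{block $l$} is the set $Y_l:=\{p\in Y:\ s_l<v_p\le s_{l+1}\}$, which depends only on $x_0$.
Note that, for each $p\in Y$,
\begin{equation}
\label{eq:block}
\EE\bigl[v_p^{-1}\ind{p\in Y_l}\bigr]\le 2H.
\end{equation}
We look for a number $a$ such that $|\rho_p-a|\ge\tau/(nv_p)$ for all the points of all the blocks.

For $p\in Y_l$, let $\tilde\rho_p$ be defined like $\rho_p$, with $\pi_{l+1}$ in place of $\pi$.
Let $\Omega_0$ be the event that all the $|\beta_i|$ and $|\gamma_i|$ are at most $L^2$.
Its complement has probability at most $2(m+1)e^{-L^2}$, which is smaller than any power of $1/n$.
On $\Omega_0$ we have
\begin{equation}
\label{eq:small}
|\pi|,\ |\pi'|\le n^{-9/10}\quad\text{on }[0,1],
\end{equation}
and, for $p\in Y_l$,
\begin{equation}
\label{eq:truncation}
|\rho_p-\tilde\rho_p|\le\sum_{i\ge l+2}\frac{2L^2w_i}{K}\le w_{l+2}.
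\end{equation}

\subsection{Choice of the constant term}

For $2\le l\le m$, the values of $a$ forbidden by block $l$ are those in
\[
E_l:=\bigcup_{p\in Y_l}\Bigl[\tilde\rho_p-\frac{3\tau}{nv_p},\ \tilde\rho_p+\frac{3\tau}{nv_p}\Bigr].
\]
For the other values of $l$ we set $E_l:=\emptyset$. If $J$ is an interval, let $f_l(J):=|E_l\cap J|/|J|$.

We construct random closed intervals $J_0\supset J_1\supset\dots\supset J_{m+2}$ with $|J_k|=w_k$, starting from $J_0:=[0,w_0]$.
Divide $J_{k-1}$ into $K$ equal intervals, and say that such an interval $J$ is admissible if
\[
f_l(J)\le 8f_l(J_{k-1})\quad\text{for }k-2\le l\le k+1.
\]
By Markov's inequality, at least half of them are admissible. We choose $J_k$ uniformly among the admissible ones,
by means of a new independent random variable $\xi_k$.
Observe that $J_k$ is a function of $\omega$, of $\xi_1,\dots,\xi_k$, and of the $\zeta_i$ with $i\le k+2$. Moreover,
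\begin{equation}
\label{eq:growth}
f_l(J_{l+2})\le 8^4f_l(J_{l-2})\qquad(2\le l\le m).
\end{equation}

We thus have to bound $f_l(J_{l-2})$. Let $a_l$ be a random point which, given all the preceding variables, is uniform on $J_{l-2}$.
Let $h:=\max(l-10,0)$, let $U_l$ be uniform on $[0,w_h]$ and independent of everything else, and set $\hat a_l:=\min J_h+U_l$.
The next lemma says that a pair of points of block $l$ hardly notices the choices made for the earlier blocks.

\begin{lemma}
\label{lem:comparison}
Let $2\le l\le m$.
\begin{enumerate}
\item For any measurable $\Phi\ge0$, we have $\EE[\Phi(\omega,\zeta,a_l)]\le2^8\,\EE[\Phi(\omega,\zeta,\hat a_l)]$.
\item Condition on $\omega$ and $U_l$, and let $p,p'\in Y_l$, possibly equal. The law of $(\rho_p-\hat a_l,\rho_{p'}-\hat a_l)$
has a density with respect to the law of $(\rho_p-U_l,\rho_{p'}-U_l)$, and this density differs from $1$ by at most $CK^{-3}$.
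\end{enumerate}
\end{lemma}

\begin{proof}
There are at most eight steps from $J_h$ to $J_{l-2}$, and at each of them no interval is chosen with probability larger than $2/K$.
This gives the first assertion.

For the second one we condition on the $\xi_k$ as well, so that only $\zeta$ is random.
Write $\min J_h=\sum_{k=1}^hd_k$, where $d_k:=\min J_k-\min J_{k-1}$ lies in $[0,w_{k-1}]$ and depends only on the $\zeta_i$ with $i\le k+2$.
With $v:=v_p$ and $v':=v_{p'}$, define $\zeta'$ by
\[
\beta'_{k+3}:=\beta_{k+3}+\frac{d_k}{w_{k+3}}\Bigl(\frac{s_{k+3}}{v}+\frac{s_{k+3}}{v'}\Bigr),\qquad
\gamma'_{k+3}:=\gamma_{k+3}-\frac{d_k}{w_{k+3}}\,\frac{s_{k+3}^2}{vv'}
\]
for $1\le k\le h$, the other coordinates being unchanged.
The polynomial $z/v+z/v'-z^2/(vv')$ takes the value $1$ at $z=v$ and at $z=v'$. Therefore
\[
\rho_p(\zeta')=\rho_p(\zeta)-\min J_h\quad\text{and}\quad\rho_{p'}(\zeta')=\rho_{p'}(\zeta)-\min J_h.
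\]
The map $\zeta\mapsto\zeta'$ translates each $\zeta_i$ by a function of $\zeta_1,\dots,\zeta_{i-1}$.
It is thus a bijection which preserves the Lebesgue measure.
Since $d_k/w_{k+3}\le K^4$ and $v,v'>s_l$, the $\ell^1$ norm of $\zeta'-\zeta$ is at most
\[
\sum_{k\le l-10}3K^{k+7-l}\le 6K^{-3}.
\]
The ratio of the densities of $\zeta'$ and $\zeta$ therefore lies between $e^{-6K^{-3}}$ and $e^{6K^{-3}}$, and the assertion follows.
\end{proof}

Set $\chi_w:=w^{-1}\ind{[-w,w]}$. Since $(a_*,b_*)$ has a bounded density with bounded support, the lemma implies that,
for all $w>0$ and on the event $p\in Y_l$,
\begin{equation}
\label{eq:onepoint}
\EE\bigl[\chi_w(\rho_p-a_l)\mid x_0\bigr]\le C.
\end{equation}

\subsection{Three kinds of points}

We shall use Chebyshev's inequality, but the points which accumulate like those of a curve have to be set apart.
We say that $p\in Y$ is
\begin{itemize}
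\item \emph{$l$-heavy} if $\#(Y\cap B(p,r))\ge L^2ns_{l+1}r$ for some $r\in[w_l,4s_{l+1}]$;
\item \emph{$l$-light} if it is not $l$-heavy, and $\#(Y\cap B(p,r))\le L^{-5}ns_lr$ for all $r\in[w_{l-2},r_*]$;
\item \emph{$l$-critical} otherwise.
\end{itemize}
These notions are not random. For $Z\subset Y$, we set
\[
X_l(Z,a,w):=\frac1n\sum_{p\in Z\cap Y_l}v_p^{-1}\chi_w(\rho_p-a).
\]

\begin{lemma}
\label{lem:heavy}
Let $E'_l$ be the union of those intervals of $E_l$ which come from $l$-heavy points, and let $f'_l:=|E'_l\cap J_{l-2}|/|J_{l-2}|$.
Then $\EE[f'_l\,\ind{\Omega_0}]\le CL^{-2}$.
\end{lemma}

\begin{proof}
The expectation equals $\PP(\Omega_0,\ a_l\in E_l')$. By Vitali's covering lemma, the $l$-heavy points are covered by discs $B(p_i,3r_i)$
such that the $B(p_i,r_i)$ are disjoint and satisfy the condition which defines heaviness. In particular $\sum_ir_i\le1/(L^2s_{l+1})$.

Since $r_i\le4s_{l+1}$, the disc $B(p_i,3r_i)$ meets $Y_l$ with probability at most $Cs_{l+1}$.
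When it does, pick a point $p$ of the intersection, as a function of $x_0$.
Assume that $\Omega_0$ holds and that $a_l$ lies in the interval attached to some point of this intersection.
Then \eqref{eq:small}, \eqref{eq:truncation} and $r_i\ge w_l$ give $|\rho_p-a_l|\le Cr_i$.
By~\eqref{eq:onepoint}, this last event has conditional probability at most $Cr_i$ given $x_0$.
Summing over $i$, we obtain the bound $Cs_{l+1}\sum_ir_i\le CL^{-2}$.
\end{proof}

\begin{lemma}
\label{lem:critical}
If $Z^{\mathrm{cr}}_l$ denotes the set of $l$-critical points, then
\[
\EE\Bigl[\sum_{l=2}^mX_l(Z^{\mathrm{cr}}_l,a_l,2w_{l-2})\Bigr]\le CH.
\]
\end{lemma}

\begin{proof}
In view of~\eqref{eq:block} and~\eqref{eq:onepoint}, it is enough to show that a point is $l$-critical for at most two values of $l$.
Suppose that $p$ is both $l$-critical and $l'$-critical, with $l<l'$. There exists $r\in[w_{l'-2},r_*]$ such that
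\[
\#(Y\cap B(p,r))>L^{-5}ns_{l'}r\ge L^{-5}K^2\ge L^2K.
\]
As $p$ is not $l$-heavy, we have $\#(Y\cap B(p,w_l))<L^2K$, hence $r>w_l$. We also have $r\le r_*\le4s_{l+1}$.
Using once more that $p$ is not $l$-heavy, we get $L^{-5}s_{l'}<L^2s_{l+1}$, which forces $l'=l+1$.
\end{proof}

\begin{lemma}
\label{lem:light}
Let $Z_l$ be the set of $l$-light points, and let
\[
\Delta_l(a):=X_l(Z_l,a,2w_{l-2})-X_l(Z_l,a,w_*).
\]
Then $\EE[\Delta_l(a_l)^2]\le CL^{-3}$.
\end{lemma}

\begin{proof}
Let $\Sigma_l(a):=X_l(Z_l,a,2w_{l-2})+X_l(Z_l,a,w_*)$. We apply the first part of Lemma~\ref{lem:comparison}, expand the square,
and apply the second part to each pair of points. This gives
\begin{equation}
\label{eq:transfer}
\EE[\Delta_l(a_l)^2]\le C\,\EE[\Delta_l(U_l)^2]+CK^{-3}\,\EE[\Sigma_l(U_l)^2].
\end{equation}
Since $\Sigma_l\le n^2$, the complement of $\Omega_0$ contributes less than $1/n$ to the right-hand side.

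Condition on $x_0$, $U_l$ and $\zeta$, and assume that $\Omega_0$ holds. Only $(a_*,b_*)$ is now random, and we write $\EE_*$ for the conditional expectation.
Let $p,p'\in Y_l$, and set $d:=|x_p-x_{p'}|$, $z:=\rho_p-U_l$ and $z':=\rho_{p'}-U_l$.
The variables $z$ and $z'$ have densities bounded by $C$. If $d>0$, the pair $(z,z')$ has a density which is bounded by $C/d$ and is Lipschitz with constant $C/d^2$.
Moreover, by~\eqref{eq:small},
\begin{equation}
\label{eq:distance}
|p-p'|\le 3d+|z|+|z'|.
\end{equation}
Let $w,w'\in\{2w_{l-2},w_*\}$. The quantity $\EE_*[\chi_w(z)\chi_{w'}(z')]$ is at most $C/\max(d,w,w')$, and by~\eqref{eq:distance} it vanishes unless
$|p-p'|\le5\max(d,w,w')$. Hence
\begin{equation}
\label{eq:pair}
\EE_*[\chi_w(z)\chi_{w'}(z')]\le\frac C{\max(|p-p'|,w_{l-2})}.
\end{equation}
It also vanishes unless $|p-p'|\le4s_{l+1}$, because $d\le s_{l+1}$.

Fix an $l$-light point $p$, and sum the right-hand side of~\eqref{eq:pair} over $p'\in Y$, using at most $CL$ dyadic annuli around $p$.
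The sum over $|p-p'|\le4s_{l+1}$ is at most $CL^3ns_{l+1}$, and the sum over $|p-p'|\le r_*$ is at most $CL^{-4}ns_l$.
Using $v_{p'}>s_l$ and~\eqref{eq:block}, we deduce that
\[
\EE[\Sigma_l(U_l)^2\ind{\Omega_0}]\le CHL^3K,
\]
and that the pairs with $|p-p'|\le r_*$ contribute at most $CHL^{-4}$ to $\EE[\Delta_l(U_l)^2\ind{\Omega_0}]$.

For the remaining pairs, we use the fact that $\psi:=\chi_{2w_{l-2}}-\chi_{w_*}$ has integral zero, is supported in $[-w_*,w_*]$, and satisfies $\int|\psi|\le4$.
If $|p-p'|>r_*$, then by~\eqref{eq:distance} the product $\psi(z)\psi(z')$ vanishes unless $d\ge r_*/4$. In that case the Lipschitz bound on the density gives
\[
\bigl|\EE_*[\psi(z)\psi(z')]\bigr|\le Cw_*r_*^{-2}.
\]
These pairs thus contribute at most $Cs_0^{-2}w_*r_*^{-2}\le n^{-1/4}$. It remains to insert these estimates in~\eqref{eq:transfer}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:general}}

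We first control the counts at width $w_*$, for all the blocks at once. For $e,b\in\RR$, consider the measure
\[
\nu_{e,b}:=\frac1{nw_*}\sum_{p\in Y}\ind{|y_p-e-bx_p|\le2w_*}\,\delta_{x_p}.
\]
It satisfies $\int\nu_{e,b}(\RR)\,de=4$. By the Hardy--Littlewood maximal inequality, the set of $x$ such that
$\nu_{e,b}([x,x+v])>\Lambda v$ for some $v>0$ has Lebesgue measure at most $C\nu_{e,b}(\RR)/\Lambda$.
Now $(x_0,a_*-b_*x_0,b_*)$ has a bounded density, and $|b_*|\le1$.
So there is an absolute constant $\Lambda$ such that, with probability at least $9/10$,
\[
\nu_{a_*-b_*x_0,\,b_*}([x_0,x_0+v])\le\Lambda v\quad\text{for all }v>0.
\]
If this event and $\Omega_0$ both hold, then \eqref{eq:small} and an integration by parts yield
\[
X_l(Y,a_l,w_*)\le\Lambda(1+H)\qquad(2\le l\le m).
\]

We combine this with Markov's inequality in Lemmas~\ref{lem:heavy}, \ref{lem:critical} and~\ref{lem:light}.
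As $m\le L$, there is a positive probability that $\Omega_0$ holds and that, for all $2\le l\le m$,
\[
f'_l\le\tfrac12\,8^{-4}\quad\text{and}\quad X_l(Z_l\cup Z_l^{\mathrm{cr}},a_l,2w_{l-2})\le CH.
\]
We fix such an outcome. Note that the constants $C$ do not depend on $\tau_0\le1$.
If the interval attached to $p\in Y_l$ meets $J_{l-2}$, then $|\rho_p-a_l|\le2w_{l-2}$ by~\eqref{eq:truncation}. Therefore
\[
f_l(J_{l-2})\le f'_l+12\,\tau\,X_l(Z_l\cup Z_l^{\mathrm{cr}},a_l,2w_{l-2})\le\tfrac12\,8^{-4}+C\tau_0,
\]
and we choose $\tau_0$ so that this is less than $8^{-4}$. By~\eqref{eq:growth}, each $J_{l+2}$ then contains a point outside $E_l$.

Take any $a\in J_{m+2}$. For $p\in Y_l$, we have $w_{l+2}\le\tau w_{l+1}\le\tau/(nv_p)$, and so by~\eqref{eq:truncation}
\[
|\rho_p-a|\ge\frac{3\tau}{nv_p}-2w_{l+2}\ge\frac{\tau}{nv_p}.
\]
In other words, $Y$ misses the horn with parameters $x_0$, $s=s_2$, $s'=s_{m+1}$, $t=\tau/n$ and
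\[
P(x)=a_*+a+b_*(x-x_0)+\pi(x-x_0).
\]
This horn is contained in $[0,1]^2$. Its area is $2\tau(m-1)H/n\ge\tau_0L/(100nH)$, and $H\le8\log\log n$. \qed

\begin{corollary}
\label{cor:nets}
There exists $\kappa'>0$ such that, for all small $\eps$, every set which meets all the horns of area at least $\eps$ contained in $[0,1]^2$ has at least
\[
\kappa'\,\frac1\eps\,\frac{\log(1/\eps)}{\log\log(1/\eps)}
\]
points. In particular, no subset of $\RR^2$ of finite density meets all the horns of area at least one.
\end{corollary}

\begin{proof}
Let $n$ be the integer part of the displayed quantity. A set with at most $n$ points in the square can be completed to $n$ points,
and Theorem~\ref{thm:general} then provides an empty horn of area larger than $\eps$, if $\kappa'$ is small enough.
For the second assertion, rescale the square $[-T,T]^2$ and let $T\to\infty$.
\end{proof}

\begin{remark}
By the theorem of Haussler and Welzl, only the factor $\log\log(1/\eps)$ can be improved. We do not know whether it can be removed for arbitrary nets,
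nor whether straight horns suffice. The quadratic term is needed in Lemma~\ref{lem:comparison},
where two coefficients are used to reproduce a change of the constant term at two abscissas.
\end{remark}

\section{Separated point processes: from large holes to infinite holes}
\label{sec:separated}

The factor $\log\log n$ above is the number of dyadic ranges in a block. To get rid of it, we have to control strips which contain
a bounded number of points, although such strips are atypical with a probability that does not tend to zero.
We do this for separated sets, using lines only.

\begin{theo}
\label{thm:separated}
Let $N$ be a vertically stationary point process on $\RR^2$ which is almost surely $1$-separated. Then, almost surely, the set of $(a,b)\in[0,1]^2$ such that
\[
\inf_{(x,y)\in N}\,(1+|x|)\,|y-a-bx|>0
\]
has Hausdorff dimension $2$. Moreover, with probability at least $3/4$, there exists $(a,b)\in[0,1]^2$ for which this infimum
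exceeds an absolute positive constant.
\end{theo}

With the application of Section~\ref{sec:fractional} in mind, we prove a slightly more general statement.
A \emph{dyadic interval} will be a half-open interval obtained from $I_0:=[-1/2,1/2)$ by repeated bisection.

\begin{prop}
\label{prop:array}
Let $\lambda\ge2$ and $M\ge1$ be integers. For each $j\ge0$, let $N_j$ be a vertically stationary point process on $I_0\times\RR$,
all defined on the same probability space. For $p=(x_p,y_p)\in N_j$, set
\[
\rho_p(a,b):=y_p-2^ja-2^{\lambda j}b\,x_p.
\]
Assume that, almost surely, for all $j$, all $a\in\RR$, all $|b|\le400$ and every dyadic interval $I$ of length $2^{-j}$,
\begin{equation}
\label{eq:H}
\#\{p\in N_j:\ x_p\in I,\ |\rho_p(a,b)|\le2^j\}\le M.
\end{equation}
Then, almost surely, the set of $(a,b)\in[0,1]^2$ such that $\inf_j\inf_{p\in N_j}|\rho_p(a,b)|>0$ has Hausdorff dimension $2$.
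With probability at least $3/4$, there exists $(a,b)\in[0,1]^2$ for which this infimum exceeds a positive constant depending only on $M$.
\end{prop}

Until the end of its proof, $C$ denotes constants which depend only on $M$.

\subsection{Averaging over rectangles}

Fix a level $j$. The letters $S$, $S'$ and $A$ stand for powers of $2$ which are at least $1$, and $u$ for a power of $2$ in $(2^{-j},1]$.
For a dyadic interval $I$, we define the following functions of $(a,b)$:
\begin{align*}
X_{S,I}&:=S^{-1}\,\#\{p\in N_j:\ x_p\in I,\ |\rho_p|\le S\},\qquad X_S:=X_{S,I_0},\\
D_{S,I}&:=(X_{S,I}-X_{2S,I})^2,\\
P_{u,S}&:=S^{-2}\,\#\{(p,p')\in N_j^2:\ u/2<|x_p-x_{p'}|\le u,\ |\rho_p|\le S,\ |\rho_{p'}|\le S\}.
\end{align*}
Two abscissas at distance at most $u$ lie in equal or adjacent dyadic intervals of length $u$, hence
\begin{equation}
\label{eq:PX}
P_{u,S}\le3\sum_{|I|=u}X_{S,I}^2.
\end{equation}
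From~\eqref{eq:H} we get, for $|b|\le400$,
\begin{equation}
\label{eq:top}
X_{S,I}\le M|I|\quad\text{whenever }S\ge2^j\text{ and }|I|\ge2^{-j}.
\end{equation}

Rectangles have their sides parallel to the axes of the $(a,b)$-plane. We denote by $kQ$ the rectangle with the same centre as $Q$
and sides $k$ times longer, and by $\mean FQ$ the mean of $F$ over $Q$.
We say that $Q$ is \emph{$A$-wide} at level $j$ if both its half-sides are at least $A$ in the coordinates $(\alpha,\beta):=(2^ja,2^{\lambda j}b)$.

\begin{lemma}
\label{lem:averaging}
Let $Q$ be $A$-wide. Then
\begin{align}
\label{eq:av1}\mean{X_S}Q&\le C\mean{X_A}{3Q}&&\text{if }S\le A,\\
\label{eq:av2}\mean{P_{u,S}}Q&\le C\mean{P_{u,S'}}{9Q}&&\text{if }S\le S'\le Au,
\end{align}
and, if $S<2^j$,
\begin{equation}
\label{eq:av3}
\mean{D_{S,I}}Q\le \frac CS\mean{X_{2S}}{3Q}+C\sum_u\min\Bigl(1,\frac S{Au}\Bigr)\mean{P_{u,2S}}{3Q}.
\end{equation}
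\end{lemma}

\begin{proof}
We work in the coordinates $(\alpha,\beta)$, equipped with the maximum norm, so that $\rho_p=y_p-\alpha-\beta x_p$.
For fixed $p$ and $\beta$, the integral of $S^{-1}\ind{|\rho_p|\le S}$ with respect to $\alpha$ does not depend on $S$.
If the segment $|\rho_p|\le S$ meets $Q$, then the segment $|\rho_p|\le A$ is contained in $3Q$. This proves~\eqref{eq:av1}.

Let $p,p'$ satisfy $u/2<|x_p-x_{p'}|\le u$. The parallelogram $\Pi_S:=\{|\rho_p|\le S,\ |\rho_{p'}|\le S\}$ has area $4S^2/|x_p-x_{p'}|$
and diameter at most $8S/u$. So the integral of $S^{-2}\ind{\Pi_S}$ does not depend on $S$.
If $\Pi_S$ meets $Q$ and $S\le S'\le Au$, then $\Pi_{S'}\subset9Q$. This proves~\eqref{eq:av2}.

Finally, $X_{S,I}-X_{2S,I}$ is the sum of $\psi(\rho_p)$ over the points with $x_p\in I$, where $\psi$ has integral zero and
$|\psi|=(2S)^{-1}\ind{[-2S,2S]}$.
The function $W:=\max(0,1-\operatorname{dist}(\cdot,Q)/A)$ equals $1$ on $Q$ and vanishes outside $2Q$, and
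\[
\int_QD_{S,I}\le\sum_{x_p,x_{p'}\in I}\int W\,\psi(\rho_p)\psi(\rho_{p'}).
\]
By~\eqref{eq:H}, the pairs with $|x_p-x_{p'}|\le2^{-j}$ contribute at most $3M(2S)^{-1}\int_{2Q}X_{2S}$.
For a pair with $u/2<|x_p-x_{p'}|\le u$, we claim that
\[
\Bigl|\int W\,\psi(\rho_p)\psi(\rho_{p'})\Bigr|\le\min\Bigl(1,\frac{16S}{Au}\Bigr)\int_{3Q}|\psi(\rho_p)\psi(\rho_{p'})|.
\]
We may assume that $16S/u\le A$ and that $\Pi_{2S}$ meets $2Q$, so that $\Pi_{2S}\subset3Q$.
Since $(\rho_p,\rho_{p'})$ is an affine system of coordinates, $\psi(\rho_p)\psi(\rho_{p'})$ has integral zero over the plane.
The claim follows because the oscillation of $W$ on $\Pi_{2S}$ is at most $16S/(Au)$. Summing over the pairs gives~\eqref{eq:av3}.
\end{proof}

\subsection{Regular rectangles}

Let $S_0\ge4$ be a power of $2$, to be chosen later. The constants $C$ will not depend on it.
The \emph{test functions} of level $j$ are the following ones, and each is assigned an integer $t$ which we call its \emph{range}:
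\begin{itemize}
\item $u^{-3/4}S^{-1/4}P_{u,S}$, for $S_0\le S\le2^j$ and all $u$, with $2^t=(S/u)^9$;
\item $S^{1/4}D_{S,I}$, for $S_0\le S<2^j$ and $|I|\ge S^{-1/8}$, with $2^t=S^2$.
\end{itemize}
Let $F_{j,t}$ be the sum of the test functions of level $j$ and range $t$. It vanishes unless $2^t\ge S_0^2$.

A \emph{rectangle of stage $i$} ($i\ge0$) is one of the closed rectangles with sides $2^{-i}$ and $2^{-\lambda i}$ which tile $R_0:=[0,1]^2$.
If $R$ is of stage $i\le j$, then $3R$ is $2^{j-i}$-wide at level $j$.

\begin{definition}
A rectangle $R$ of stage $i$ is \emph{regular} if $\mean{F_{j,t}}{27R}\le1$ for all $j$ and $t$ such that $0\le j-i\le t-4$.
\end{definition}

\begin{lemma}
\label{lem:coarse}
Let $R$ be regular of stage $i\le j$. If $S\ge S_0$, $S^2\ge2^{j-i+4}$ and $|I|\ge\max(S^{-1/8},2^{-j})$, then at level $j$ we have
$\mean{X_{S,I}^2}{27R}\le C|I|^2$.
\end{lemma}

\begin{proof}
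For $S\ge2^j$ this is~\eqref{eq:top}. Otherwise,
\[
X_{S,I}\le X_{2^j,I}+\sum_{S\le S'<2^j}D_{S',I}^{1/2},
\]
and regularity gives $\mean{D_{S',I}}{27R}\le S'^{-1/4}$ for each term of the sum. By Minkowski's inequality,
$\mean{X_{S,I}^2}{27R}^{1/2}\le M|I|+CS^{-1/8}\le C|I|$.
\end{proof}

The following lemma is the main step. Shortly before a test function enters the definition of regularity,
those of larger range already force its mean to be much smaller than required.

\begin{lemma}
\label{lem:propagation}
If $R$ is regular of stage $j-t\ge0$, then $\mean{F_{j,t}}{3R}\le C2^{-t/40}$.
\end{lemma}

\begin{proof}
Set $A:=2^t$, and suppose first that $A=(S/u)^9$. The number $S':=Au=S^9u^{-8}$ satisfies $S'\ge S$, $S'^2\ge16A$ and $S'^{-1/8}\le u$.
By~\eqref{eq:av2}, \eqref{eq:PX} and Lemma~\ref{lem:coarse},
\begin{equation}
\label{eq:meanP}
\mean{P_{u,S}}{3R}\le C\sum_{|I|=u}\mean{X_{S',I}^2}{27R}\le Cu.
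\end{equation}

Suppose now that $A=S^2$. By~\eqref{eq:av1} and Lemma~\ref{lem:coarse}, $\mean{X_{2S}}{9R}\le C\mean{X_A}{27R}\le C$.
For each $u$ we have $(2S/u)^9\ge16A$, so regularity gives $\mean{P_{u,2S}}{27R}\le u^{3/4}(2S)^{1/4}$. Then~\eqref{eq:av3} yields
\begin{equation}
\label{eq:meanD}
\mean{D_{S,I}}{3R}\le\frac CS+C\sum_u\min\Bigl(1,\frac1{Su}\Bigr)u^{3/4}S^{1/4}\le CS^{-1/2}.
\end{equation}

The sum $F_{j,t}$ contains at most $t$ functions of the first kind, each of mean at most $C2^{-t/36}$ by~\eqref{eq:meanP}.
It contains at most $2\cdot2^{t/16}$ functions of the second kind, each of mean at most $C2^{-t/8}$ by~\eqref{eq:meanD}. The lemma follows.
\end{proof}

When $t>j$ there is no rectangle of stage $j-t$. This is where we use stationarity.

\begin{lemma}
\label{lem:start}
For all $j$ and $t$, we have $\EE\,\mean{F_{j,t}}{27R_0}\le C2^{-t/40}$.
\end{lemma}

\begin{proof}
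By vertical stationarity, $\EE[F_{j,t}(a,b)]$ does not depend on $a$.
We may thus replace $27R_0$ by a rectangle $Q$ with the same $b$-side and a very long $a$-side.
As $\lambda\ge2$, such a $Q$ is $4^j$-wide, and $|b|\le400$ on $27Q$.
We apply~\eqref{eq:av1} and~\eqref{eq:av2} to $3Q$, with $A=4^j$ and $S'=2^j$. Together with~\eqref{eq:PX} and~\eqref{eq:top}, they give
\[
\mean{X_S}{3Q}\le C\quad\text{and}\quad\mean{P_{u,S}}{3Q}\le Cu\qquad(S\le2^j).
\]
For $S<2^j$ we have $A\ge S^2$, so that by~\eqref{eq:av3}
\[
\mean{D_{S,I}}Q\le\frac CS+C\sum_u\min\Bigl(u,\frac1S\Bigr)\le CS^{-1/2}.
\]
We have obtained the bounds~\eqref{eq:meanP} and~\eqref{eq:meanD} on $Q$, and we conclude as in the preceding proof.
\end{proof}

\subsection{End of the proofs}
\label{sec:end}

\begin{proof}[Proof of Proposition~\ref{prop:array}]
Let $Z$ be the value, for $S_0=4$, of
\[
\sum_{t\ge1}\ \sum_{0\le j<t}2^{t/50}\mean{F_{j,t}}{27R_0}.
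\]
By Lemma~\ref{lem:start} we have $\EE[Z]\le C$. We fix a realization for which $Z<\infty$ and~\eqref{eq:H} holds.
Increasing $S_0$ only removes test functions, hence for every $S_0$
\begin{equation}
\label{eq:Z}
\mean{F_{j,t}}{27R_0}\le Z\,2^{-t/50}\qquad(j<t).
\end{equation}

Let $0<\eps\le1/100$ and $\gamma:=2^{-\eps}$. Let $(V_k)$ be any countable family of subsets of the plane, with diameters $d_k\in(0,1]$ such that
\begin{equation}
\label{eq:cover}
\sum_kd_k^{2-\eps}\le\frac{1-\gamma}{108}.
\end{equation}
Given an integer $s\ge1$, we say that a rectangle of stage $i$ \emph{survives} if
\begin{enumerate}
\item the rectangle of stage $i-1$ which contains it survives (when $i\ge1$);
\item it is regular;
\item it meets none of the strips $|\rho_p|\le2^{-s}$, $p\in N_{i-s}$ (when $i\ge s$);
\item it meets none of the $V_k$ with $2^{-i-1}<d_k\le2^{-i}$.
\end{enumerate}
Let $\mu_i$ be the total area of the surviving rectangles of stage $i$, and set $\mu_i:=1$ for $i<0$. This sequence is nonincreasing.
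We bound the area lost at stage $i$ through each of the last three conditions.

For the second condition, fix $j$ and $t$ with $0\le j-i\le t-4$. Suppose first that $j\ge t$, and let $R$ be a surviving rectangle of stage $j-t\le i-4$.
As $R'$ runs over the rectangles of stage $i$ contained in $R$, the rectangles $27R'$ lie in $3R$, and almost every point belongs to at most $27^2$ of them.
By Lemma~\ref{lem:propagation}, those $R'$ for which $\mean{F_{j,t}}{27R'}>1$ have total area at most
\[
\sum_{R'}|R'|\,\mean{F_{j,t}}{27R'}\le\int_{3R}F_{j,t}\le C2^{-t/40}|R|.
\]
The loss is thus at most $C2^{-t/40}\mu_{j-t}\le C2^{-t/40}\mu_{i-t}$.
If $j<t$, the same computation on $27R_0$ together with~\eqref{eq:Z} bounds the loss by $CZ2^{-t/50}$, and in this case $\mu_{i-t}=1$.
For each $t$ there are at most $t$ values of $j$.

For the third condition, let $R$ be a surviving rectangle of stage $j=i-s$. For $p\in N_j$, the oscillation of $\rho_p$ on $R$ is at most $3/2$.
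So, if the strip attached to $p$ meets $R$, then $|\rho_p|\le S_0$ on the whole of $R$.
By Lemma~\ref{lem:coarse}, there are at most $S_0\mean{X_{S_0}}R\le CS_0$ such points.
The rectangles of stage $i$ which meet the strip lie in $\{|\rho_p|\le3\cdot2^{-s}\}$, and this set occupies a proportion at most $6\cdot2^{-s}$ of $R$.
The loss is therefore at most $CS_02^{-s}\mu_{i-s}$.

For the fourth condition, each $V_k$ involved causes a loss of at most $9\cdot4^{-i}\le36\,d_k^{2-\eps}\gamma^i$. Altogether,
\[
\mu_i\ge\mu_{i-1}-C(1+Z)\sum_{2^t\ge S_0^2}t\,2^{-t/50}\mu_{i-t}-CS_02^{-s}\mu_{i-s}-\frac{1-\gamma}3\,\gamma^i.
\]
We choose first $S_0$ and then $s$, depending only on $M$, $\eps$ and an upper bound for $Z$, so that
\[
C(1+Z)\sum_{2^t\ge S_0^2}t\,2^{-t/50}\gamma^{-t}\le\frac{1-\gamma}3\quad\text{and}\quad CS_02^{-s}\gamma^{-s}\le\frac{1-\gamma}3.
\]
We now check by induction that $\mu_i\ge\gamma\mu_{i-1}$ for all $i$. This is clear for $i<0$.
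If it holds for all indices less than some $i\ge0$, then $\mu_{i-t}\le\gamma^{-t}\mu_{i-1}$ for all $t\ge1$, and $\gamma^i\le\mu_{i-1}$.
The above inequality then gives $\mu_i\ge\gamma\mu_{i-1}$.

Some rectangle therefore survives at each stage. By compactness, the set
\[
G_s:=\bigl\{(a,b)\in R_0:\ |\rho_p(a,b)|>2^{-s}\text{ for all }j\ge0\text{ and all }p\in N_j\bigr\}
\]
contains a point outside $\bigcup_kV_k$. Since $s$ does not depend on the family $(V_k)$, no family satisfying~\eqref{eq:cover} covers $G_s$.
Hence $G_s$ has Hausdorff dimension at least $2-\eps$, and letting $\eps\to0$ gives the first assertion.
For the second one, take $\eps=1/100$ and note that $Z\le C$ with probability at least $3/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separated}]
We apply the proposition with $\lambda=2$ and
\[
N_j:=\bigl\{(2^{-j}x,2^jy):\ (x,y)\in N,\ |x|<2^{j-1}\bigr\},
\]
so that $\rho_p=2^j(y-a-bx)$. The left-hand side of~\eqref{eq:H} counts points of $N$ in a parallelogram of bounded diameter,
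hence~\eqref{eq:H} holds with an absolute constant $M$.
It remains to observe that the least $j\ge0$ with $|x|<2^{j-1}$ satisfies $2^j\le4(1+|x|)$.
\end{proof}

\begin{corollary}
\label{cor:separated}
There exists $\kappa>0$ such that, for all small $\delta$, every $\delta$-separated set $Y\subset[0,1]^2$ is disjoint from some straight horn
contained in $[0,1]^2$ and of area at least $\kappa\,\delta^2\log(1/\delta)$.
\end{corollary}

\begin{proof}
Let $U$ be uniform on $[0,2]$. The point process
\[
N:=\bigl\{\delta^{-1}(x,\,y-U+2\ell):\ (x,y)\in Y,\ \ell\in\ZZ\bigr\}
\]
is $1$-separated and vertically stationary. Since $\PP(0.1\le U\le0.9)>1/4$, Theorem~\ref{thm:separated} provides $U\in[0.1,0.9]$ and
$(a,b)\in[0,1]^2$ such that
\[
(\delta+x)\,|y-U-a\delta-bx|\ge c\,\delta^2\quad\text{for all }(x,y)\in Y,
\]
where $0<c\le1$ is absolute. The straight horn defined by $\delta<x\le1/20$ and $x\,|y-U-a\delta-bx|<c\delta^2/2$ has the required properties.
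\end{proof}

\begin{remark}
For $n$ points with separation of order $n^{-1/2}$, the hole has area of order $(\log n)/n$.
Such nets therefore cannot improve on the Haussler--Welzl bound by more than a constant factor, even for regions bounded by hyperbolas and lines.
On the other hand, a convex subset of one of our horns has area $O(1/n)$, which is why our results do not bear on the convex case.
\end{remark}

\section{Application to fractional parts}
\label{sec:fractional}

We denote by $\|\cdot\|$ the distance to the nearest integer.
With the method of Peres and Schlag, Moshchevitin~\cite{Moshchevitin} showed that $\liminf_n n\log n\,\|\alpha n^k\|>0$
for a set of numbers $\alpha$ of positive Hausdorff dimension.
Proposition~\ref{prop:array} removes the logarithm, even with arbitrary moving targets, provided that we may also choose a shift $\beta$.
For $k=1$ and $\eta_n=0$, we recover a case of Kleinbock's theorem on badly approximable affine forms~\cite{Kleinbock}.

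\begin{theo}
\label{thm:fractional}
Let $k\ge1$ be an integer and let $(\eta_n)_{n\ge1}$ be any sequence of real numbers. The set of $(\alpha,\beta)\in\RR^2$ such that
\[
\inf_{n\ge1}\,n\,\|\alpha n^k+\beta-\eta_n\|>0
\]
has Hausdorff dimension $2$.
\end{theo}

\begin{proof}
Let $U$ be uniform on $[0,1]$, let $\lambda:=k+1$, and consider the vertically stationary point processes
\[
N_j:=\bigl\{\bigl(2^{-kj}n^k,\ 2^j(\eta_n+\ell+U)\bigr):\ 2^{j-2}\le n<2^{j-1},\ \ell\in\ZZ\bigr\}.
\]
Here $\rho_p=2^j(\eta_n+\ell+U-a-bn^k)$. The abscissas in $N_j$ are $4^{1-k}2^{-j}$-separated, and for each $n$ at most three values of $\ell$
give $|\rho_p|\le2^j$. So~\eqref{eq:H} holds with $M=3\cdot4^{k-1}$.
We fix a value of $U$ for which the conclusion of Proposition~\ref{prop:array} holds, and we set $\alpha:=b$ and $\beta:=a-U$.
Since $2^j\le4n$ for the integers $n$ which occur in $N_j$, the theorem follows.
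\end{proof}

\begin{remark}
The shift cannot be prescribed in this argument, because Lemma~\ref{lem:averaging} needs two parameters.
In particular, it does not decide whether $\inf_n n\|\alpha n^2\|>0$ for some $\alpha$.
\end{remark}

\end{document}
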